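# Vertices of the convex hull of a planar random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n$ be the number of vertices of the convex hull of the first $n$ steps of a random walk in $\mathbb R^2$. Baxter found the mean of $F_n$ in 1961. We find its limit law. If the steps are centred, with a non-singular covariance matrix and a finite moment of order $2+\delta$, then $(F_n-2\log n)/(2\log n)^{1/2}$ is asymptotically standard normal. The proof assigns a wedge to each vertex of the hull and uses the Dirichlet heat kernel of that wedge.

*AMS subject classifications.* 60D05, 60G50, 60F05, 35K08.

## 1 Introduction

Let $X_1,X_2,\dots$ be independent, identically distributed random vectors in $\mathbb R^2$. Put $S_0=0$ and $S_m=X_1+\dots+X_m$. We denote the convex hull of $S_0,\dots,S_n$ by $C_n$, and the number of its vertices by $F_n$. Baxter [2] proved that if the law of $X_1$ gives no mass to any line, then
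$$
\mathbb E F_n=2\sum_{k=1}^n\frac1k. \tag{1.1}
$$
Expected face numbers have since been computed in every dimension, see [8].

Less is known about fluctuations. For centred steps the perimeter and the area of $C_n$ have limit laws given by Donsker's theorem, see Wade and Xu [14]. That method does not apply to $F_n$, since the $k$-th term in (1.1) counts edges spanning $k$ steps, and so every dyadic scale contributes equally. For the concave majorant of a one-dimensional walk, the number of edges has the law of the number of cycles of a random permutation [11, 13], and is therefore asymptotically normal. For independent uniform points in a polygon or a disc, a central limit theorem is due to Groeneboom [7]. To our knowledge no limit law for $F_n$ has been obtained, even for Gaussian steps.

Our main result is the following.

**Theorem 1.** *Suppose that $\mathbb EX_1=0$, that the covariance matrix of $X_1$ is non-singular, and that $\mathbb E|X_1|^{2+\delta}<\infty$ for some $\delta>0$. Then*
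$$
\frac{F_n-2\log n}{(2\log n)^{1/2}}\longrightarrow \mathcal N(0,1)\quad\text{in law},\qquad n\to\infty. \tag{1.2}
$$
*Moreover, the left-hand side of (1.2) and the random set $n^{-1/2}C_n$ are asymptotically independent.*

No smoothness of the law of $X_1$ is assumed, so the simple random walk on $\mathbb Z^2$ is included. The statement concerns convergence in law. We make no claim about convergence of the variance, about walks with drift, or about higher dimensions.

The use of an explicit wedge kernel is suggested by the study of heat flow in polygons by van den Berg, Gilkey and Gittins [3], and by van den Berg and Srisatkunarajah [4]. In those papers a polygon is partitioned, and near each vertex it is replaced by a wedge whose heat kernel is explicit. Kac's principle of not feeling the boundary controls the error, and the contributions of the vertices add up.

Here the polygon is the hull of the path seen at a coarse resolution. The contribution of a vertex is the probability that it breaks in two when the resolution is refined. To first order this is proportional to the exterior angle. As the exterior angles add up to $2\pi$, the total rate at which vertices appear is nearly deterministic.

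To state the wedge computation, let $(B(t),\,0\le t\le1)$ be a standard Brownian motion in $\mathbb R^2$. The intervals $[j2^{-l},(j+1)2^{-l}]\subset[0,1]$ are said to be of *level* $l$, and their endpoints form the *grid* of level $l$. Let $\mathcal F_l$ be generated by the values of $B$ on this grid. For a unit vector $\theta$, the function $\langle B,\theta\rangle$ has almost surely a unique maximiser, which is not a dyadic number. We denote the interval of level $l$ containing it by $J_l(\theta)$, and put
$$
E_l(\theta,\theta')=\{J_l(\theta)=J_l(\theta')\}.
$$

**Theorem 2.** *Let $\theta,\theta'$ be unit vectors at an angle $\omega\in(0,\pi/3]$. Put $\alpha=\omega/(\pi-\omega)$ and $E_l=E_l(\theta,\theta')$. There is an absolute constant $C$ such that, for all integers $l\ge k\ge0$ and $b\ge0$,*
$$
\mathbb E\,\big|\,\mathbb P(E_{l+b}\mid\mathcal F_k)-2^{-\alpha b}\,\mathbb P(E_l\mid\mathcal F_k)\,\big|\le C\,2^{-(l-k)/3}. \tag{1.3}
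$$

So a corner with exterior angle $\omega$ survives each further halving of the time scale with probability close to $2^{-\alpha}$, and does not feel the rest of the polygon.

The exponent comes from Spitzer's exit time asymptotics for a wedge [12]. It also governs the cone points studied by Evans [6], and the smoothness of the Brownian hull [5]. The wedge heat kernel was used by Rogers and Shepp [9] for the maxima of $B$ in two directions. What we need in addition is the conditional form (1.3), with a constant that is uniform as $\omega\downarrow0$.

Section 2 deduces Theorem 1 from Theorem 2. Section 3 contains the required estimates for the wedge heat kernel, and Section 4 the proof of Theorem 2.

## 2 Proof of Theorem 1

An invertible linear map does not change $F_n$. We may therefore assume that $X_1$ has the identity as covariance matrix, and also that $\delta\le1$. The letters $C,c$ denote positive constants depending at most on the law of $X_1$.

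We will bound $F_n$ from below by a sum of nearly independent, nearly Poisson variables. Baxter's formula then shows that this lower bound misses very few vertices.

**Lemma 1.** *For any step distribution, $\mathbb EF_n\le 2\log n+2$.*

*Proof.* Replace $X_i$ by $X_i+\varepsilon G_i$, where the $G_i$ are independent standard Gaussian vectors. For each outcome and all small $\varepsilon$, the perturbed hull has a vertex near each vertex of $C_n$. Now apply (1.1) and Fatou's lemma. $\square$

For a dyadic interval $I=[s,s+|I|]$ put
$$
d_I=|I|^{-1/2}\operatorname{diam}B(I),\qquad w_I=\frac{|I|}{\big((s+|I|)(1-s)\big)^{1/2}}.
$$
The law of $d_I$ does not depend on $I$, and has finite moments of all orders. Summing over the intervals of level $l$ gives
$$
\sum_I w_I^{\,\nu}\le C\,2^{-l(\nu-1)},\qquad 1\le\nu\le3/2. \tag{2.1}
$$

The next lemma localises the maximum in one direction. Let $Y=\langle B,\theta\rangle$. Let $D_l(\theta)$ be the amount by which $\max Y$ exceeds the maximum of $Y$ off the open interval $\operatorname{int}J_l(\theta)$.

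**Lemma 2.** *Let $I$ be of level $l$. Let $\mathcal G_I$ be a $\sigma$-field which contains the increments of $B$ in $I$, and is independent of those outside $I$. Then*
$$
\mathbb P(J_l(\theta)=I\mid\mathcal G_I)\le Cw_I(1+d_I)^2. \tag{2.2}
$$
*Furthermore, for $\eta>0$,*
$$
\mathbb P\big(D_l(\theta)\le\eta2^{-l/2}\big)\le C\eta. \tag{2.3}
$$

*Proof.* Write $I=[s,s+v]$, and put
$$
a=\max_{[0,s]}Y-Y(s),\qquad m=\max_IY-Y(s),
$$
$$
a'=\max_{[s+v,1]}Y-Y(s+v),\qquad m'=\max_IY-Y(s+v).
$$
Then $a$, $a'$ and $\mathcal G_I$ are independent. The variables $a,a'$ are distributed as the moduli of centred Gaussians with variances $s$ and $1-s-v$. We have $J_l(\theta)=I$ precisely when $a\le m$ and $a'\le m'$, and in that case $D_l(\theta)=\min(m-a,m'-a')$.

Since $m\le v^{1/2}d_I$, and either $s=0$ or $s\ge v$,
$$
\mathbb P(a\le m\mid\mathcal G_I)\le C(1+d_I)\big(v/(s+v)\big)^{1/2}.
$$
Multiplying by the corresponding bound for $a'$ gives (2.2).

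If $s>0$, the density of $a$ is at most $C(s+v)^{-1/2}$. Hence
$$
\mathbb P\big(J_l(\theta)=I,\ m-a\le\eta v^{1/2}\big)\le C\eta w_I.
$$
For the one interval with $s=0$ we have $a=0$, and $\mathbb P(m\le\eta v^{1/2})\le\eta$. The same bounds hold for $m'-a'$. Summation over $I$, using (2.1), proves (2.3). $\square$

**Lemma 3.** *If $0<\omega\le\pi/3$, and the angle between $\theta$ and $\theta'$ is at least $\omega$, then*
$$
\mathbb P(E_l(\theta,\theta'))\le C2^{-l\omega/\pi}.
$$

*Proof.* Suppose that both maximisers lie in $I$. Then the path after $I$, measured from its starting point, has both its $\theta$- and $\theta'$-components bounded above by $|I|^{1/2}d_I$. The same holds for the time-reversed path before $I$.

Condition on the increments in $I$. Slepian's inequality [10] says that the probability that a centred Gaussian process stays below a given level increases with the covariances, when the variances are fixed. So each of the two probabilities is at most its value for directions at an angle exactly $\omega$. That value is the survival probability in a wedge of opening $\pi-\omega$, starting within $2|I|^{1/2}d_I$ of the vertex.

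By (3.4) below, with $\nu=\pi/(\pi-\omega)$, the probability that both maximisers lie in $I$ is at most $Cw_I^\nu$. Now use (2.1) and $\nu-1\ge\omega/\pi$. $\square$

We next couple the walk with $B$. Only a small relative error is needed, but it must hold on every dyadic interval, with independence between disjoint intervals.

**Lemma 4.** *Let $u=\lfloor n2^{-K}\rfloor\ge1$, where $K\ge0$ is an integer. There is a coupling of $B$ with a parametrisation $\widetilde S:[0,1]\to\mathbb R^2$ of the polygonal line through $n^{-1/2}S_0,\dots,n^{-1/2}S_n$ with the following properties. The increments of $(\widetilde S,B)$ on distinct intervals of level $K$ are independent. For every $I$ of level at most $K$,*
$$
\mathbb E\Delta_I^2\le Cu^{-c},\qquad\text{where }\ \Delta_I=|I|^{-1/2}\operatorname{diam}\,(\widetilde S-B)(I). \tag{2.4}
$$

*Proof.* We first recall a standard rate in Donsker's theorem. Let $G$ be a standard Gaussian vector. Lindeberg's replacement argument gives
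$$
|\mathbb Ef(k^{-1/2}S_k)-\mathbb Ef(G)|\le Ck^{-\delta/2}\big(\|D^2f\|_\infty+\|D^3f\|_\infty\big).
$$
Mollifying Lipschitz functions, and using Kantorovich duality, we obtain a coupling with $\mathbb E|k^{-1/2}S_k-G|\le Ck^{-\delta/6}$. The moments of order $2+\delta$ of $k^{-1/2}S_k$ are bounded. Hölder's inequality then gives $\mathbb E|k^{-1/2}S_k-G|^2\le Ck^{-c}$.

Divide $m$ steps into groups of length comparable to $m^{1/2}$. Couple the group sums independently with Brownian increments in this way. Doob's inequality controls the error at the ends of the groups. The moment of order $2+\delta$ controls the largest oscillation within a group. With linear interpolation of the walk, this gives
$$
\mathbb E\sup_{t\le1}|m^{-1/2}S_{mt}-B(t)|^2\le Cm^{-c}. \tag{2.5}
$$

Now divide the $n$ steps into $2^K$ consecutive pieces of $m=u$ or $m=u+1$ steps. Let $\widetilde S$ traverse one piece on each interval of level $K$, and apply (2.5) to the pieces independently. Since $m/n=2^{-K}(1+O(1/u))$, we obtain (2.4) at level $K$.

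On the grid of level $K$, the process $\widetilde S-B$ is a martingale. For a longer interval $I$, apply Doob's inequality on that grid, and bound the largest squared oscillation within a piece by the sum of these squares. This gives (2.4). $\square$

From now on $n$ is large, and
$$
L=\log n,\quad g=\lceil(\log L)^2\rceil,\quad R=\lceil L^{1/3}\rceil,\quad M=\lceil L^3\rceil,\quad K=\lfloor\log_2n\rfloor-R.
$$
We use the coupling of Lemma 4, so that $u\ge2^R$. A quantity is called *negligible* if it is $O(L^{-p})$ for every $p$. For example, $2^{-cg}$ is negligible.

Let $\Theta$ be a set of $M$ equally spaced unit vectors, and put
$$
N_l=\#\{J_l(\theta):\theta\in\Theta\}.
$$
This is non-decreasing in $l$, and at most $M$.

**Lemma 5.** *There is an event $\Omega_0$, whose complement has negligible probability, on which the following hold.*

*(a) For $\theta\in\Theta$ and $l\le K$, the maximiser of $\langle B,\theta\rangle$ over the grid of level $l+g$ lies in $\operatorname{int}J_l(\theta)$.*

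*(b) For $R/2\le l\le K$, any two elements of $\Theta$ at an angle at least $g/l$ have different intervals $J_l$.*

*(c) $N_K\le F_n$.*

*Moreover,*
$$
\mathbb EN_l\le Cl,\qquad R/2\le l\le K. \tag{2.6}
$$

*Proof.* Assertion (b) follows from Lemma 3 and a union bound.

Put $\eta=2^{-g/4}$. We claim that, outside an event of negligible probability, for all $\theta\in\Theta$ and $l\le K$,
$$
D_l(\theta)>\eta2^{-l/2},\qquad d_{J_{l+g}(\theta)}\le\eta^{-1},\qquad \Delta_{J_l(\theta)}\le\eta/2. \tag{2.7}
$$
For fixed $\theta$ and $l$, the first inequality fails with probability at most $C\eta$, by (2.3). The same is true for the second, by (2.1) and (2.2). For the third, let $\mathcal G_I$ be generated by the increments of $(\widetilde S,B)$ in $I$. By (2.2), the Cauchy–Schwarz inequality and (2.4), it fails with probability at most
$$
C\sum_Iw_I\,\mathbb P(\Delta_I>\eta/2)^{1/2}\le C\eta^{-1}2^{-cR}.
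$$
A union bound proves the claim.

Assume (2.7). The maximum over the grid of level $l+g$ is within $\eta^{-1}2^{-(l+g)/2}=\eta2^{-l/2}<D_l(\theta)$ of the true maximum. This proves (a).

The diameter of $(\widetilde S-B)(J_{l-1}(\theta))$ is less than $D_l(\theta)$. So if all maximisers of $\langle\widetilde S,\theta\rangle$ lie in $J_{l-1}(\theta)$, then they all lie in $\operatorname{int}J_l(\theta)$. By induction they all lie in $\operatorname{int}J_K(\theta)$. For each $\theta\in\Theta$, choose a vertex of $C_n$ maximising $\langle\cdot,\theta\rangle$. If two directions have the same vertex, then they have a common maximiser, and hence the same $J_K$. This proves (c).

By (a), on $\Omega_0$ the number $N_l$ is at most the number of vertices of the hull of a Gaussian walk with $2^{l+g}$ steps. Lemma 1 gives (2.6). $\square$

We now partition the directions according to the coarse vertex that they select, and apply Theorem 2 at each vertex.

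**Lemma 6.** *Let $l\ge R$, $2g\le b\le g^2$ and $l+b\le K$. Put $\mu=2b\log2$. There is an $\mathcal F_{l+b+g}$-measurable variable $Z$, with $0\le Z\le M$, such that:*

*(i) $Z\le N_{l+b}-N_l$ on $\Omega_0$.*

*(ii) Given $\mathcal F_{l-g}$, $Z$ is a sum of independent Bernoulli variables. Their parameters $p_I$, and $\lambda=\sum_Ip_I$, satisfy*
$$
\mathbb E(\mu-\lambda)_+\le\frac{Cg^3}{l}\big(g^2+\mathbb E(N_l-N_{l-2g})\big), \tag{2.8}
$$
$$
\mathbb E\sum_Ip_I^2\le\frac{Cg^3}{R}\,\mathbb E\lambda+CL^{-2}. \tag{2.9}
$$

*Proof.* Put $\mathcal F=\mathcal F_{l-g}$ and $\omega=g/(l-2g)$. For large $n$ we have $b\omega\le2g^3/l\le1$.

Assign each $\theta\in\Theta$ to the interval of level $l-2g$ which contains the maximiser of $\langle B,\theta\rangle$ over the grid of level $l-g$. Here and below, ties are broken by a fixed rule. Let $A_I$ be the set of directions assigned to $I$.

Call $I$ *active* if $A_I$ has at least two elements and its angular diameter $\omega_I$ is at most $\omega$. In that case choose $\theta_I,\theta_I'\in A_I$ at the angle $\omega_I$. All these objects are $\mathcal F$-measurable. The sums below run over the active intervals.

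For $j\in\{l,l+b\}$, maximise $\langle B,\theta\rangle$ over the points of the grid of level $j+g$ that lie in $I$. Let $\widehat J_j(\theta;I)\subset I$ be the interval of level $j$ containing the maximiser. Let $\xi_I$ be the indicator of the event
$$
\widehat J_l(\theta_I;I)=\widehat J_l(\theta_I';I),\qquad\widehat J_{l+b}(\theta_I;I)\ne\widehat J_{l+b}(\theta_I';I),
$$
and put $Z=\sum_I\xi_I$. This is $\mathcal F_{l+b+g}$-measurable.

Given $\mathcal F$, the restrictions of $B$ to distinct intervals $I$ are independent. Hence the $\xi_I$ are conditionally independent. Put $p_I=\mathbb E(\xi_I\mid\mathcal F)$.

Write $E_j^I=E_j(\theta_I,\theta_I')$. By Lemma 5(a), on $\Omega_0$ we have
$$
A_I=\{\theta\in\Theta:J_{l-2g}(\theta)=I\},\qquad \xi_I=\mathbf 1_{E_l^I\setminus E_{l+b}^I}.
$$
So if $\xi_I=1$, then an interval of level $l$ inside $I$ contains two of the intervals counted by $N_{l+b}$. This proves (i).

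Apply Theorem 2 with $k=l-g$ to all pairs in $\Theta$ at an angle at most $\omega$. Let $\varepsilon$ be the sum of $\mathbb P(\Omega_0^c\mid\mathcal F)$ and of the absolute values in (1.3) for these pairs. Then $\mathbb E\varepsilon$ is negligible. Since the choice of $\theta_I,\theta_I'$ is $\mathcal F$-measurable, and $E_{l+b}^I\subset E_l^I$,
$$
\big|p_I-(1-2^{-\alpha_Ib})\,\mathbb P(E_l^I\mid\mathcal F)\big|\le\varepsilon,\qquad\alpha_I=\frac{\omega_I}{\pi-\omega_I}. \tag{2.10}
$$
In particular $p_I\le b\omega+\varepsilon$, which gives (2.9).

Put $x_I=\mu\omega_I/(2\pi)$. Then $x_I\le b\omega$, and
$$
1-2^{-\alpha_Ib}\ge1-e^{-x_I}\ge(1-b\omega)x_I.
$$
Hence, by (2.10),
$$
(\mu-\lambda)_+\le\mu b\omega+\mu\Big(1-\frac1{2\pi}\sum_I\omega_I\Big)_++b\omega\sum_I\big(1-\mathbb P(E_l^I\mid\mathcal F)\big)+M\varepsilon. \tag{2.11}
$$

By Lemma 5(b), on $\Omega_0$ every $I$ with $\#A_I\ge2$ is active, and $\omega_I\ge2\pi(\#A_I-1)/M$. Therefore, on $\Omega_0$,
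$$
1-\frac1{2\pi}\sum_I\omega_I\le\frac{N_{l-2g}}M,\qquad\sum_I\big(1-\mathbf 1_{E_l^I}\big)\le N_l-N_{l-2g}.
$$
Taking expectations in (2.11), and using (2.6), we obtain (2.8). $\square$

*Proof of Theorem 1.* We use Bernstein's method of long and short blocks. Starting at level $R$, form consecutive blocks $(l_i,l_i+b_i]$ with lengths alternately $g^2$ and $2g$, for as long as $l_i+b_i\le K$. Let $Z_i,\lambda_i,\mu_i,p_{i,I}$ be the quantities from Lemma 6. Then
$$
\sum_i\mu_i=2L-O(R). \tag{2.12}
$$

The ranges $(l_i-2g,l_i]$ are disjoint. Summation by parts and (2.6) give
$$
\sum_i\frac{\mathbb E(N_{l_i}-N_{l_i-2g})}{l_i}\le\sum_{j=R-2g+1}^K\frac{\mathbb E(N_j-N_{j-1})}{j}\le C\log L.
$$
Hence (2.8) implies that
$$
\sum_i\mathbb E(\mu_i-\lambda_i)_+\le Cg^6=O(R). \tag{2.13}
$$

On $\Omega_0$ we have $\sum_iZ_i\le N_K\le F_n$, and $\sum_iZ_i\le KM$ always. So the negative part of $F_n-\sum_iZ_i$ has negligible mean. By Lemma 1,
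$$
\sum_i\mathbb E\lambda_i=\sum_i\mathbb EZ_i\le\mathbb EF_n+o(1)\le2L+O(1).
$$
Combining this with (2.12) and (2.13), we find that
$$
\sum_i\mathbb E|\lambda_i-\mu_i|=O(R),\qquad\mathbb E\Big|F_n-\sum_iZ_i\Big|=O(R). \tag{2.14}
$$
As $R=o(L^{1/2})$, it suffices to study $\sum_iZ_i$.

Fix $\tau\in\mathbb R$. Put $t=\tau(2L)^{-1/2}$ and $z=e^{\mathrm it}-1$. For $0\le p\le1$, both $1+pz$ and $e^{pz}$ have modulus at most $1$, and they differ by at most $p^2t^2/2$. So Lemma 6(ii) gives
$$
\big|\mathbb E(e^{\mathrm itZ_i}\mid\mathcal F_{l_i-g})-e^{\mu_iz}\big|\le t^2\sum_Ip_{i,I}^2+|t|\,|\lambda_i-\mu_i|. \tag{2.15}
$$
By (2.9) and (2.14), the expectations of the right-hand sides have sum $O(g^3/R+RL^{-1/2})=o(1)$.

Let $\mathcal B$ be either the family of long blocks or the family of short blocks, and put $\mu_{\mathcal B}=\sum_{i\in\mathcal B}\mu_i$. Two blocks in $\mathcal B$ are separated by at least $2g$ levels. Thus $Z_j$ is $\mathcal F_{l_i-g}$-measurable whenever $j<i$ both belong to $\mathcal B$.

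Let $\Phi_n$ be $\mathcal F_{R-g}$-measurable with $|\Phi_n|\le1$. Apply (2.15) successively, beginning with the last block in $\mathcal B$. This gives
$$
\mathbb E\Big[\Phi_n\exp\Big(\mathrm it\sum_{i\in\mathcal B}(Z_i-\mu_i)\Big)\Big]=\mathbb E\Phi_n\cdot\exp\big(\mu_{\mathcal B}(e^{\mathrm it}-1-\mathrm it)\big)+o(1). \tag{2.16}
$$
For the short blocks $\mu_{\mathcal B}=O(L/g)$. Taking $\Phi_n=1$, we see that their centred sum is $o(L^{1/2})$ in probability. For the long blocks $\mu_{\mathcal B}/(2L)\to1$, so the exponential on the right tends to $e^{-\tau^2/2}$. Together with (2.12) and (2.14), this proves (1.2).

Finally, let $\Phi$ be a bounded function of compact convex sets which is Lipschitz for the Hausdorff metric. Let $\Phi_n$ be its value at the hull of the values of $B$ on the grid of level $R-g$. By (2.4) with $I=[0,1]$, we have $\Phi_n-\Phi(n^{-1/2}C_n)\to0$ in probability. Hence (2.16) gives the asymptotic independence. $\square$

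## 3 Technical preliminaries

In this section and the next, all constants are absolute. Let
$$
W_\gamma=\{(r,\phi):r>0,\ 0<\phi<\gamma\},\qquad 2\pi/3\le\gamma<\pi,
$$
and put $\nu=\pi/\gamma\in(1,3/2]$. For $x=(r,\phi)$ and $z=(\rho,\phi')$, the transition density of standard Brownian motion killed on $\partial W_\gamma$ is
$$
p(z,x;s)=\frac2{\gamma s}\,e^{-(r^2+\rho^2)/(2s)}\sum_{j\ge1}I_{j\nu}\Big(\frac{r\rho}s\Big)\sin(j\nu\phi)\sin(j\nu\phi'), \tag{3.1}
$$
where $I_\beta$ is the modified Bessel function, see [1]. Define
$$
h(x)=r^\nu\sin(\nu\phi),\qquad f_s(x)=\frac{2^{1-\nu}}{\gamma\,\Gamma(\nu+1)}\,s^{-1-\nu}h(x)e^{-r^2/(2s)}.
$$

For a signed measure or a density $f$ on $\overline{W_\gamma}$, write $\|f\|=\int(1+|x|)\,|f|(dx)$. By scaling, for $0<s\le1$,
$$
\|f_s\|\le Cs^{-\nu/2},\qquad\|\partial_sf_s\|\le Cs^{-1-\nu/2}. \tag{3.2}
$$

**Lemma 7.** *For $z\in W_\gamma$ and $0<s\le1$,*
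$$
\|p(z,\cdot\,;s)-h(z)f_s\|\le C|z|^2/s, \tag{3.3}
$$
$$
\int_{W_\gamma}p(z,x;s)\,dx\le C\big(|z|^2/s\big)^{\nu/2}. \tag{3.4}
$$

*Proof.* The power series of $I_\beta$ gives, for $\beta\ge0$ and $y>0$,
$$
0\le I_\beta(y)-\frac{(y/2)^\beta}{\Gamma(\beta+1)}\le\frac{(y/2)^\beta}{\Gamma(\beta+1)}(\cosh y-1).
$$
Also $y^\beta\le e^y\,\Gamma(\beta+1)$. Considering $y\le1$ and $y\ge1$ separately, and using $\nu\ge1$, we obtain
$$
\Big|I_\nu(y)-\frac{(y/2)^\nu}{\Gamma(\nu+1)}\Big|+\sum_{j\ge2}I_{j\nu}(y)\le Cy^2e^{2y}.
$$
For $s=1$ and $\rho\le1$, (3.1) now gives
$$
|p(z,x;1)-h(z)f_1(x)|\le C\rho^2(1+r)^2e^{2r-r^2/2}.
$$
Integration and scaling prove (3.3) when $\rho^2\le s$.

If $\rho^2>s$, then $\|p(z,\cdot\,;s)\|\le C(1+\rho)$ and $\|h(z)f_s\|\le C(\rho^2/s)^{\nu/2}$. Both are at most $C\rho^2/s$, and (3.3) holds again.

Finally, (3.4) follows from (3.2) and (3.3) if $\rho^2\le s$, and is trivial otherwise. $\square$

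## 4 Proof of Theorem 2

We identify $W_\gamma$, where $\gamma=\pi-\omega$, with the wedge $\{x:\langle x,\theta\rangle<0,\ \langle x,\theta'\rangle<0\}$. Then $\alpha=\nu-1$.

For a dyadic interval $I=[s,s+|I|]$, define the point $V_I$ by
$$
\langle V_I,\theta\rangle=\max_I\langle B,\theta\rangle,\qquad\langle V_I,\theta'\rangle=\max_I\langle B,\theta'\rangle.
$$
The set $B(I)$ lies in $V_I+\overline{W_\gamma}$ and touches both edges of this wedge. Almost surely, both maximisers on $[0,1]$ lie in $I$ if and only if the entire path lies in $V_I+\overline{W_\gamma}$.

Put
$$
x_I=|I|^{-1/2}(B(s)-V_I),\qquad y_I=|I|^{-1/2}(B(s+|I|)-V_I).
$$
These depend only on the increments in $I$, and the law of $(x_I,y_I,d_I)$ does not depend on $I$. Since $\gamma$ is obtuse, the distance from $V_I$ to either point of contact is at most the distance between the two points of contact. Hence, uniformly in $\omega$,
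$$
|x_I|,\ |y_I|\le2d_I. \tag{4.1}
$$

We first carry out the model computation on the unit interval. Define
$$
q_m(dx,dy)=\mathbb P\big(E_m,\ x_{[0,1]}\in dx,\ y_{[0,1]}\in dy\big),
$$
$$
q=\kappa\int_0^1f_t\otimes f_{1-t}\,dt,\qquad\kappa=\mathbb E\big[h(x_{[0,1]})h(y_{[0,1]})\big].
$$
For measures in two variables, $\|\cdot\|$ denotes the total variation norm with weight $(1+|x|)(1+|y|)$. By (3.2) and (4.1), the quantities $\kappa$, $\|q\|$ and $\|q_m\|$ are bounded. We claim that
$$
\|q_m-2^{-\alpha m}q\|\le C2^{-m/3}. \tag{4.2}
$$

We may assume $m\ge2$. Put $u=2^{-m}$. For $I=[s,s+u]$ of level $m$, put $s'=1-s-u$. Given the increments in $I$, the reversed path before $I$ and the path after $I$ are independent Brownian motions. Both have to stay in $V_I+\overline{W_\gamma}$, and if they do then $V_{[0,1]}=V_I$. Therefore
$$
q_m=\sum_I\mathbb E\big[p(u^{1/2}x_I,\cdot\,;s)\otimes p(u^{1/2}y_I,\cdot\,;s')\big], \tag{4.3}
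$$
where $p(z,\cdot\,;0)$ is the unit mass at $z$.

For $s\ge u$, (3.2), (3.3) and (4.1) give
$$
\|p(u^{1/2}x_I,\cdot\,;s)-u^{\nu/2}h(x_I)f_s\|\le Cd_I^2\,u/s.
$$
Each of the two terms on the left has norm at most $C(1+d_I)^2(u/s)^{1/2}$. The same bounds hold with $y_I,s'$ in place of $x_I,s$. It follows that the first and last intervals contribute $O(u^{1/2})$ to (4.3) in norm.

Let $\sum'$ denote summation over the remaining intervals. Then
$$
\Big\|q_m-\kappa u^\nu\sum\nolimits'f_s\otimes f_{s'}\Big\|\le Cu^{1/2}+C\sum\nolimits'\Big(\frac us\Big(\frac u{s'}\Big)^{1/2}+\frac u{s'}\Big(\frac us\Big)^{1/2}\Big)\le Cm\,u^{1/2}. \tag{4.4}
$$
For one of these intervals and $t\in I$, (3.2) gives
$$
\|f_t\otimes f_{1-t}-f_s\otimes f_{s'}\|\le C\Big(\frac us+\frac u{s'}\Big)(ss')^{-\nu/2}.
$$
Integrate this over $I$, sum, and estimate the integrals over the two end intervals by (3.2). Since $1\le\nu\le3/2$, we obtain
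$$
\Big\|u\sum\nolimits'f_s\otimes f_{s'}-\int_0^1f_t\otimes f_{1-t}\,dt\Big\|\le Cu^{1-\nu/2}. \tag{4.5}
$$
After multiplication by $\kappa u^{\nu-1}$, the right-hand side of (4.5) is at most $Cu^{1/2}$. Together with (4.4), this proves (4.2).

It remains to insert the model into the whole path. Let $\Phi$ be $\mathcal F_k$-measurable with $|\Phi|\le1$. Let $A=[s,s+v]$ be of level $k$. The event that both maximisers lie in a single subinterval of $A$ of level $k+m$ is the intersection of two events:

1. The two maximisers of the path restricted to $A$ lie in the same interval of level $k+m$.
2. The path outside $A$ lies in $V_A+\overline{W_\gamma}$.

The first event depends only on the increments in $A$. On it, the pair $(x_A,y_A)$ is distributed according to $q_m$, by scaling.

The second event is determined by $(x_A,y_A)$ and the increments outside $A$. So is $\Phi$, because $B(s+v)-B(s)=v^{1/2}(y_A-x_A)$. Integrating out the increments outside $A$, we find that
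$$
\mathbb E[\Phi\,;E_{k+m}]=\sum_A\int\psi_A(x,y)\,q_m(dx,dy), \tag{4.6}
$$
where the functions $\psi_A$ do not depend on $m$.

The modulus of $\psi_A(x,y)$ is at most the probability of the second event, given $(x_A,y_A)=(x,y)$. Replacing the wedge by the half-plane $\{\langle\cdot,\theta\rangle\le0\}$, as in the proof of (2.2), we get
$$
|\psi_A(x,y)|\le Cw_A(1+|x|)(1+|y|).
$$
Now put $m=l-k$. By (4.6), (2.1) and (4.2),
$$
\big|\mathbb E[\Phi\,;E_{l+b}]-2^{-\alpha b}\,\mathbb E[\Phi\,;E_l]\big|\le C\|q_{m+b}-2^{-\alpha b}q_m\|\le C2^{-m/3}.
$$
Choosing $\Phi$ to be the sign of $\mathbb P(E_{l+b}\mid\mathcal F_k)-2^{-\alpha b}\,\mathbb P(E_l\mid\mathcal F_k)$ gives (1.3). $\square$
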